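\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\begin{document}

\title[Extremal discriminants by differentiation]{Extremal discriminants of polynomials with real roots by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubickas and Pritsker found the largest discriminant of a monic polynomial with real roots and a prescribed absolute value at a non-real point. Their answer involves two families of extremal polynomials, which they treated by different methods. We give one short proof that covers both. The inequality of arithmetic and geometric means, applied to the coefficients of a partial fraction expansion, compares the discriminant of a polynomial with that of its derivative. Induction on the degree then yields the sharp bounds, all cases of equality, and the discriminants of the extremal polynomials.
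\end{abstract}

\maketitle

\section{Extremal problems and main results}\label{Main}

The discriminant of a monic polynomial $f(x)=\prod_{k=1}^d(x-x_k)$ is
$$\Delta_f:=\prod_{1\le j<k\le d}(x_j-x_k)^2,$$
with $\Delta_f=1$ for $d=1$. We denote by $K(d)$ the set of monic polynomials of degree $d$ whose roots are all real, and by $K(d,D)$ the set of $f\in K(d)$ with $\Delta_f=D$.

The question of how large $\Delta_f$ can be under a constraint on the roots goes back to Stieltjes \cite{Sti} and Schur \cite{Sch}; see also \cite[Section 6.7]{Sze}. Dubickas and Pritsker \cite{DP1} took as the constraint the size of $f$ at a point $ai$, where $a>0$, and posed the following pair of problems for $d\ge2$.

\begin{problem}\label{prob1}
Given $D>0$, minimize $|f(ai)|$ over $f\in K(d,D)$, and describe the minimizers.
\end{problem}

\begin{problem}\label{prob2}
Given $m>a^d$, maximize $\Delta_f$ over $f\in K(d)$ with $|f(ai)|=m$, and describe the maximizers.
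\end{problem}

The extremal polynomials belong to the families
\begin{align}
F_{a,B}(x)&:=\frac{(ad-Bi)(x+ai)^d+(ad+Bi)(x-ai)^d}{2ad},\label{F}\\
G_{a,\lambda}(x)&:=x^d+\sum_{k=1}^{\lfloor d/2\rfloor}(-1)^ka^{2k}\binom{d}{2k}\frac{(2k-1)!!}{\prod_{j=1}^k(\lambda-2d+2j+1)}\,x^{d-2k}.\label{G}
\end{align}
The next three statements are the main results of \cite{DP1}, and they carry the same numbers there. Our purpose is to give a simpler proof of them.

\begin{theorem}\label{ThmD}
Let $a>0$, $D>0$ and $d\ge2$. Every $f\in K(d,D)$ satisfies
\begin{equation}\label{lower}
|f(ai)|\ge(2a)^{d/2}d^{-d/(2d-2)}D^{1/(2d-2)}.
\end{equation}
Suppose also that $a\le2^{-1+2/d}d^{-1/(d-1)}D^{1/(d(d-1))}$ or, equivalently, that
$$p:=a^{d/2}2^{d/2-1}d^{d/(2d-2)}D^{-1/(2d-2)}\le1.$$
Then the polynomials in $K(d,D)$ giving equality in \eqref{lower} are exactly $F_{a,B}(x)$ and $(-1)^dF_{a,B}(-x)$, where
\begin{equation}\label{B}
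B=(-1)^dad\sqrt{p^{-2}-1}.
\end{equation}
The roots of $F_{a,B}$ are $a\tan(\gamma+k\pi/d)$, $k=0,\dots,d-1$, where $\gamma\in[0,\pi/(2d)]$ is defined by $d\gamma=\arccos p$ for odd $d$ and by $d\gamma=\arcsin p$ for even $d$.
\end{theorem}

\begin{theorem}\label{ThmLarge}
Let $a>0$, $d\ge2$ and $m>a^d$. Every $f\in K(d)$ with $|f(ai)|=m$ satisfies
\begin{equation}\label{upper}
\Delta_f\le\frac{d^dm^{2d-2}}{(2a)^{d(d-1)}}.
\end{equation}
For $m\ge2^{d-1}a^d$, equality holds exactly for $F_{a,B}(x)$ and $(-1)^dF_{a,B}(-x)$. Here $B$ and the roots of $F_{a,B}$ are as in Theorem~\ref{ThmD}, with $p=2^{d-1}a^d/m$.
\end{theorem}

\begin{theorem}\label{ThmSmall}
Let $a>0$, $d\ge2$ and $a^d<m\le2^{d-1}a^d$. The function
\begin{equation}\label{M}
M(\lambda):=1+\sum_{k=1}^{\lfloor d/2\rfloor}\binom{d}{2k}\frac{(2k-1)!!}{\prod_{j=1}^k(\lambda-2d+2j+1)}
\end{equation}
takes the value $m/a^d$ at a unique point $\lambda_0\ge2d-2$. Every $f\in K(d)$ with $|f(ai)|=m$ satisfies $\Delta_f\le\Delta_{G_{a,\lambda_0}}$, and equality holds if and only if $f=G_{a,\lambda_0}$.

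Moreover, for all $a,\lambda\in\C$ with $\lambda\notin\{2\lceil d/2\rceil-1,2\lceil d/2\rceil+1,\dots,2d-3\}$,
\begin{equation}\label{disc}
\Delta_{G_{a,\lambda}}=a^{d(d-1)}\,\frac{\prod_{k=1}^dk^k\prod_{k=1}^{\lfloor d/2\rfloor-1}(\lambda-2k)^{2k}}{\prod_{k=\lceil d/2\rceil}^{d-1}(\lambda-2k+1)^{2k-1}}.
\end{equation}
\end{theorem}

We derive all three theorems from one inequality. For $d\ge1$ and $\lambda\ge2d-2$, put
\begin{equation}\label{C}
C_d(\lambda):=\prod_{k=0}^{d-2}(d-k)^{d-k}\,\frac{(\lambda-d-k+1)^{\lambda-d-k+1}}{(\lambda-2k)^{\lambda-2k}},
\end{equation}
so that $C_1(\lambda)=1$.

\begin{theorem}\label{ThmW}
Let $a>0$, $d\ge2$ and $\lambda\ge2d-2$. Every $f\in K(d)$ satisfies
\begin{equation}\label{W}
\Delta_f\le a^{d(d-1-\lambda)}C_d(\lambda)\,|f(ai)|^\lambda.
\end{equation}
Equality holds exactly for $G_{a,\lambda}$ when $\lambda>2d-2$, and exactly for the polynomials $F_{a,B}$, $B\in\R$, when $\lambda=2d-2$. In particular, these polynomials have $d$ distinct real roots.
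\end{theorem}

In \cite{DP1}, Theorems~\ref{ThmD} and \ref{ThmLarge} come from Hadamard's inequality on the unit circle and several trigonometric identities. Theorem~\ref{ThmSmall} is proved there by Lagrange multipliers, with Descartes' rule of signs used to exclude unwanted multipliers. Formula \eqref{disc} is deduced from the known discriminant of Jacobi polynomials, continued to nonclassical parameters.

The closest earlier work is the sequel \cite{DP2}, whose Theorems~1.1 and 1.2 amount to Theorem~\ref{ThmW} with the constant written differently. Maximizing $\Delta_f/|f(ai)|^\lambda$, as is done there, avoids the unwanted multipliers. That proof still has three separate parts: Hadamard's inequality for $\lambda=2d-2$, the variational method of Stieltjes for $\lambda>2d-2$, and the theory of Jacobi polynomials for the extremal value.

Our contribution is Lemma~\ref{step}, which replaces all three parts. It compares $f$ with $f'$ by a single use of the inequality of arithmetic and geometric means, and $C_d(\lambda)$ is the product of the constants collected as the degree drops from $d$ to $1$. We need no compactness or variational argument, no determinant inequality and no facts about special functions. No result of \cite{DP1} or \cite{DP2} is used.

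Several ideas behind the lemma are known in other settings. Describing a polynomial by its residues with respect to an interlacing one is the basis of Anderson's inductive evaluation of the Selberg integral \cite{And}, of which Forrester and Rains \cite{FR} gave an analogue for powers of $1+x^2$. Proving a sharp inequality one derivative at a time, with the inequality of means at each step, is the plan of Gurvits's proof of the van der Waerden conjecture \cite{Gur}. A different sharp comparison of $\Delta_f$ with $\Delta_{f'}$, normalized by the variance of the roots, was recently proved by Garza-Vargas, Srivastava and Stier \cite{GSS}. Finally, the differential equation and the coefficient recurrence used below are those of \cite{DP1}; here the equation arises as the case of equality in the lemma.

Section~\ref{Apps} records two further consequences of Theorem~\ref{ThmW}. Section~\ref{Der} contains the lemma and the induction, and Section~\ref{Sol} identifies the extremal polynomials. The results of the first two sections are then deduced in Section~\ref{Proofs}.

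\section{Applications}\label{Apps}

The solution of Problem~\ref{prob1} outside the range of Theorem~\ref{ThmD} is indicated in \cite{DP1} after Corollary~6. It can be read off from \eqref{W} in the following form.

\begin{cor}\label{CorD}
Suppose that $p>1$ in Theorem~\ref{ThmD}. Then there is a unique $\lambda>2d-2$ with $\Delta_{G_{a,\lambda}}=D$, and $G_{a,\lambda}$ is the only solution of Problem~\ref{prob1}.
\end{cor}

Next, let $w(x)=|x-ai|^{-\sigma}$, where $\sigma\ge1$. The $d$th weighted diameter of the real line is
$$\delta_d^w(\R):=\sup_{x_1,\dots,x_d\in\R}\Big(\prod_{j<k}|x_j-x_k|\,w(x_j)w(x_k)\Big)^{2/(d(d-1))},$$
and configurations attaining the supremum are called weighted Fekete sets. They were determined in \cite{DP2}, and we recover them as follows.

\begin{cor}\label{CorF}
Let $a>0$, $d\ge2$ and $\lambda=2\sigma(d-1)$. Then
$$\delta_d^w(\R)=a^{1-2\sigma}C_d(\lambda)^{1/(d(d-1))}.$$
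The weighted Fekete sets are the root sets of $F_{a,B}$, $B\in\R$, if $\sigma=1$, and the root set of $G_{a,\lambda}$ if $\sigma>1$.
\end{cor}

\section{Extremal polynomials via differentiation}\label{Der}

In this section and the next, $a=1$. Define
$$L_{d,\lambda}f:=(1+x^2)f''-\lambda xf'+d(\lambda-d+1)f.$$
For a monic polynomial $f$ of degree $d\ge2$, we write
$$g:=f'/d,\qquad s:=\lambda-d+1.$$
In this notation, the equation $L_{d,\lambda}f=0$ reads
\begin{equation}\label{ode}
sf=\lambda xg-(1+x^2)g'.
\end{equation}
Differentiating \eqref{ode} and using $sd-\lambda=(d-1)(\lambda-d)$, we see that
\begin{equation}\label{down}
L_{d,\lambda}f=0\quad\Longrightarrow\quad L_{d-1,\lambda-2}\,g=0.
\end{equation}

\begin{lemma}\label{step}
Let $d\ge2$ and $\lambda>d-1$. If $f\in K(d)$ has distinct roots, then
\begin{equation}\label{onestep}
\frac{\Delta_f}{|f(i)|^\lambda}\le\frac{d^ds^s}{\lambda^\lambda}\cdot\frac{\Delta_g}{|g(i)|^{\lambda-2}},
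\end{equation}
with equality if and only if $L_{d,\lambda}f=0$.
\end{lemma}

\begin{proof}
By Rolle's theorem, $g$ has distinct real roots $\xi_1,\dots,\xi_{d-1}$. Hence there is a partial fraction expansion
\begin{equation}\label{pf}
\frac{sf(x)}{(1+x^2)g(x)}=\frac{\alpha x+\beta}{1+x^2}-\sum_{j=1}^{d-1}\frac{u_j}{x-\xi_j},\qquad u_j=-\frac{sf(\xi_j)}{(1+\xi_j^2)g'(\xi_j)},
\end{equation}
with $\alpha,\beta\in\R$. Each $u_j$ is positive, because $s>0$ and
$$\frac{f''(\xi_j)}{f(\xi_j)}=\Big(\frac{f'}{f}\Big)'(\xi_j)=-\sum_{k=1}^d\frac1{(\xi_j-x_k)^2}<0.$$
Multiply \eqref{pf} by $x$ and let $x\to\infty$; then multiply it by $1+x^2$ and put $x=i$. This gives
$$\alpha=s+\sum_ju_j,\qquad\frac{sf(i)}{g(i)}=\beta+\alpha i.$$
We apply the inequality of arithmetic and geometric means to $1,u_1,\dots,u_{d-1}$ with weights $s,1,\dots,1$, whose sum is $\lambda$. It follows that
\begin{equation}\label{amgm}
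\prod_ju_j\le\Big(\frac{\alpha}{\lambda}\Big)^\lambda\le\Big(\frac{s|f(i)|}{\lambda|g(i)|}\Big)^\lambda.
\end{equation}
On the other hand,
$$\Delta_f=\prod_k|f'(x_k)|=d^d\prod_{j,k}|x_k-\xi_j|=d^d\prod_j|f(\xi_j)|,$$
while $\Delta_g=\prod_j|g'(\xi_j)|$ and $|g(i)|^2=\prod_j(1+\xi_j^2)$. Therefore
$$\prod_ju_j=\frac{s^{d-1}\Delta_f}{d^d\,|g(i)|^2\Delta_g},$$
and \eqref{amgm} becomes \eqref{onestep}.

Both inequalities in \eqref{amgm} are equalities if and only if $u_1=\dots=u_{d-1}=1$ and $\beta=0$, in which case $\alpha=\lambda$. By uniqueness of partial fractions, this happens exactly when the right side of \eqref{pf} is $\lambda x/(1+x^2)-g'/g$, that is, when \eqref{ode} holds.
\end{proof}

\begin{prop}\label{ind}
Let $d\ge1$ and $\lambda\ge2d-2$.
\begin{itemize}
\item[$(i)$] Every real monic solution of $L_{d,\lambda}f=0$ of degree $d$ has $d$ distinct real roots.
\item[$(ii)$] Every $f\in K(d)$ satisfies $\Delta_f\le C_d(\lambda)|f(i)|^\lambda$, with equality if and only if $L_{d,\lambda}f=0$.
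\end{itemize}
\end{prop}

\begin{proof}
We use induction on $d$. For $f(x)=x-b$, part $(i)$ is trivial. The inequality in $(ii)$ is $1\le(1+b^2)^{\lambda/2}$, which is an equality exactly when $L_{1,\lambda}f=-\lambda b$ vanishes. Now let $d\ge2$. Then $s>0$, and the induction hypothesis applies to the pair $(d-1,\lambda-2)$.

$(i)$ By \eqref{down} and the induction hypothesis, $g$ has $d-1$ distinct real roots. They cut $\R$ into $d$ open intervals. By \eqref{ode},
$$\frac{sf}{g}=\lambda x-(1+x^2)\frac{g'}{g},$$
and this function behaves like $sx$ at $\pm\infty$. It thus tends to $-\infty$ at the left end of each interval and to $+\infty$ at the right end. So $f$ has a root in each interval.

$(ii)$ If $f$ has a multiple root, then the inequality is strict, and $L_{d,\lambda}f\ne0$ by $(i)$. Otherwise, Lemma~\ref{step} and the induction hypothesis give
$$\frac{\Delta_f}{|f(i)|^\lambda}\le\frac{d^ds^s}{\lambda^\lambda}\cdot\frac{\Delta_g}{|g(i)|^{\lambda-2}}\le\frac{d^ds^s}{\lambda^\lambda}\,C_{d-1}(\lambda-2)=C_d(\lambda).$$
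The first inequality is an equality if and only if $L_{d,\lambda}f=0$, and then so is the second, by \eqref{down}.
\end{proof}

\section{Polynomial solutions of the differential equation}\label{Sol}

\begin{lemma}\label{sol}
Let $d\ge2$. The real monic solutions of $L_{d,\lambda}f=0$ of degree $d$ are $G_{1,\lambda}$ alone if $\lambda>2d-2$, and $F_{1,B}$, $B\in\R$, if $\lambda=2d-2$. Also, $G_{1,2d-2}=F_{1,0}$.
\end{lemma}

\begin{proof}
For $f=\sum_kc_kx^k$ with $c_d=1$ and $c_{d+1}=0$, the equation is equivalent to
$$(d-k)(\lambda-d-k+1)c_k+(k+1)(k+2)c_{k+2}=0,\qquad k=0,\dots,d-1.$$
For $k=d-1$, this says that $(\lambda-2d+2)c_{d-1}=0$. For $k\le d-2$, it determines $c_k$ from $c_{k+2}$. So a solution is determined by $c_{d-1}$, which must vanish if $\lambda>2d-2$. The choice $c_{d-1}=0$, together with
$$c_{d-2k}=-\frac{(d-2k+1)(d-2k+2)}{2k(\lambda-2d+2k+1)}\,c_{d-2k+2},$$
gives \eqref{G}. Finally,
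$$L_{d,2d-2}(x\pm i)^d=d(d-1)(x\pm i)^{d-2}\big(1+x^2-2x(x\pm i)+(x\pm i)^2\big)=0,$$
so for $\lambda=2d-2$ the solution with $c_{d-1}=B$ is $F_{1,B}$.
\end{proof}

We also note that, directly from \eqref{F} and \eqref{G},
\begin{equation}\label{values}
|F_{1,B}(i)|=2^{d-1}\sqrt{1+B^2/d^2},\qquad|G_{1,\lambda}(i)|=M(\lambda)
\end{equation}
for $B\in\R$ and $\lambda\ge2d-2$.

\section{Proofs}\label{Proofs}

Replacing $f(x)$ by $a^{-d}f(ax)$ divides the roots by $a$ and the discriminant by $a^{d(d-1)}$. The new polynomial has absolute value $a^{-d}|f(ai)|$ at $i$. This substitution takes $F_{a,B}$ to $F_{1,B/a}$ and $G_{a,\lambda}$ to $G_{1,\lambda}$, and it does not change $p$. We therefore assume that $a=1$ throughout.

\subsection{Proofs for Section \ref{Main}}

\begin{proof}[Proof of Theorem~\ref{ThmW}]
Combine Proposition~\ref{ind} and Lemma~\ref{sol}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmD} and \ref{ThmLarge}]
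For $\lambda=2d-2$, the product \eqref{C} telescopes:
$$C_d(2d-2)=\prod_{n=2}^d\frac{n^n}{4^{n-1}(n-1)^{n-1}}=\frac{d^d}{2^{d(d-1)}}.$$
Thus \eqref{W} gives both \eqref{lower} and \eqref{upper}.

Let $m$ and $D$ be related by $D=C_d(2d-2)m^{2d-2}$, so that $p=2^{d-1}/m$ in both theorems, and suppose that $p\le1$. In either theorem, equality means that $\Delta_f=D$ and $|f(i)|=m$. By Theorem~\ref{ThmW}, this holds exactly when $f=F_{1,b}$ for some real $b$ with $|F_{1,b}(i)|=m$. By \eqref{values}, the last condition says that $b=\pm B$, with $B$ as in \eqref{B}. Also, $F_{1,-B}(x)=(-1)^dF_{1,B}(-x)$.

To find the roots, put $\varphi=d(\pi/2-\gamma)$. For either parity of $d$, the definition of $\gamma$ gives $|\sin\varphi|=p>0$ and $B=-d\cot\varphi$. Since $(\tan y\pm i)\cos y=e^{\pm i(\pi/2-y)}$, we obtain, with $\theta=d(\pi/2-y)$,
$$F_{1,B}(\tan y)\cos^dy=\cos\theta-\cot\varphi\,\sin\theta=\frac{\sin\big(d(y-\gamma)\big)}{\sin\varphi}.$$
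The right side vanishes at the points $y=\gamma+k\pi/d\in[0,\pi)$, $k=0,\dots,d-1$. None of them is $\pi/2$, where the right side equals $1$. Their tangents are therefore the $d$ roots of $F_{1,B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSmall}]
By \eqref{M}, the function $M$ is continuous and strictly decreasing on $[2d-2,\infty)$, with limit $1$. Also $M(2d-2)=|F_{1,0}(i)|=2^{d-1}$. Hence $\lambda_0$ exists and is unique, and $|G_{1,\lambda_0}(i)|=m$. For $f\in K(d)$ with $|f(i)|=m$, Theorem~\ref{ThmW} gives
$$\Delta_f\le C_d(\lambda_0)m^{\lambda_0}=\Delta_{G_{1,\lambda_0}}.$$
If $\lambda_0>2d-2$, then equality holds only for $f=G_{1,\lambda_0}$. If $\lambda_0=2d-2$, then equality requires $f=F_{1,B}$, and $|f(i)|=2^{d-1}$ forces $B=0$ by \eqref{values}. So again $f=G_{1,\lambda_0}$.

It remains to prove \eqref{disc}. Let $\lambda>2d-2$, and let $g_k$ be the monic multiple of the $k$th derivative of $G_{1,\lambda}$. Then $g_{d-1}(x)=x$, and $L_{d-k,\lambda-2k}\,g_k=0$ by \eqref{down}. Putting $x=i$ in \eqref{ode} for $g_k$, we get $(\lambda-d-k+1)|g_k(i)|=(\lambda-2k)|g_{k+1}(i)|$ for $0\le k\le d-2$. Hence
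$$|G_{1,\lambda}(i)|=\prod_{k=0}^{d-2}\frac{\lambda-2k}{\lambda-d-k+1},$$
and so
$$\Delta_{G_{1,\lambda}}=C_d(\lambda)|G_{1,\lambda}(i)|^\lambda=\prod_{k=0}^{d-2}(d-k)^{d-k}\frac{(\lambda-2k)^{2k}}{(\lambda-d-k+1)^{d+k-1}}.$$
The factor $(\lambda-j)^j$ occurs in the numerator for even $j$ with $0\le j\le2d-4$, and in the denominator for all $j$ with $d-1\le j\le2d-3$. Cancelling the factors with even $j\ge d-1$ leaves \eqref{disc} with $a=1$.

Both sides of this identity are rational functions of $\lambda$ with no poles outside the excluded set, so it holds for all the stated $\lambda\in\C$. Finally, for every $a\in\C$, the roots of $G_{a,\lambda}$ are those of $G_{1,\lambda}$ multiplied by $a$. This gives the factor $a^{d(d-1)}$.
\end{proof}

\subsection{Proofs for Section \ref{Apps}}

\begin{proof}[Proof of Corollary~\ref{CorD}]
The condition $p>1$ means that $D<\Delta_{F_{1,0}}=\Delta_{G_{1,2d-2}}$. Since $G_{1,\lambda}$ depends continuously on $\lambda$ and tends to $x^d$ as $\lambda\to\infty$, there is $\lambda>2d-2$ with $\Delta_{G_{1,\lambda}}=D$. For $f\in K(d,D)$, Theorem~\ref{ThmW} gives
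$$C_d(\lambda)|f(i)|^\lambda\ge D=C_d(\lambda)|G_{1,\lambda}(i)|^\lambda,$$
with equality only for $f=G_{1,\lambda}$. Thus the minimum of $|f(i)|$ is $M(\lambda)$, which also shows that $\lambda$ is unique.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorF}]
For $f(x)=\prod_k(x-x_k)$, the quantity maximized in the definition of $\delta_d^w(\R)$ is $\big(\Delta_f/|f(ai)|^\lambda\big)^{1/(d(d-1))}$. The result now follows from Theorem~\ref{ThmW}.
\end{proof}

\end{document}
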